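\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\ot}{\otimes}

\title[Commuting and anticommuting vectors]{Fundamental Theorems for Commuting and Anticommuting Vectors over an Arbitrary Ring}
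\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the First and Second Fundamental Theorems for the general linear, symplectic and orthogonal group schemes acting on any family of commuting and anticommuting vectors, over any commutative ring. The contractions and their divided powers generate the invariants, one nilpotence identity yields all the relations, and there is a basis of monomials. This extends a recent theorem of De Concini and Procesi, in which all the vectors anticommute and the orthogonal group is excluded in characteristic two.

In characteristic two a quadratic form has a different orthogonal group. For this group and commuting vectors we show that the quadratic invariants and the traces in the spin representation generate all invariants. This answers a question of Domokos and Frenkel.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Vector invariants; Grassmann variables; divided powers; characteristic two; Clifford algebras; good filtrations.

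\tableofcontents

\section*{Introduction}

Let a classical group act on a finite family of vectors and covectors. If the coordinates commute, generators and relations for the invariants are given by Weyl \cite{Weyl} in characteristic zero and by De Concini and Procesi \cite{DP76} in positive characteristic. The same authors have recently treated anticommuting coordinates \cite{DP26}. They show that over a field the invariants form a quotient of the divided-power algebra on the contractions, and they describe the kernel by a basis dual to certain standard tableaux. Their paper leaves two cases open: families containing vectors of both kinds, in positive characteristic, and the orthogonal group in characteristic two.

\smallskip
Our first result, Theorem~\ref{thm:A}, removes both restrictions. It holds over every commutative ring for $\GL_n$, $\Sp_{2n}$ and the group scheme $\OO_n=\{g:{}^tgg=1\}$ of \cite{DP26}. The generators are the contractions, together with the divided powers of those in which both arguments anticommute. To find the relations, combine the given vectors into generic vectors with odd coordinates. Their basic quadratic invariant $\theta$ is a sum of $n$ commuting elements of square zero, and so
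\[
\theta^{[k]}=0\qquad(k>n).
\]
The coefficients of these identities generate the ideal of relations. For commuting vectors they are the usual minors and Pfaffians. We also obtain a basis of monomials in the generators, and generators for $\SL_n$ and $\SO_n$.

\smallskip
In characteristic two the scheme $\OO_n$ is not reduced, and the reductive orthogonal group is instead that of a split quadratic form $q$ of rank $n=2l$ or $2l+1$. Its invariants were not known even for commuting vectors $v_1,\dots,v_m$. Domokos and Frenkel raised the problem and solved it for $n\le3$ \cite{DF1}. They then constructed indecomposable invariants of arbitrarily large degree \cite{DF2}. Domokos \cite[\S7]{Dom} proved that these and the quadratic invariants generate for $\SO(4)$, and recorded the general case as open.

Our second result, Theorem~\ref{thm:B}, proves it in every dimension and over every ring. Let $B$ be the polar form of $q$. As a module over the algebra generated by the $q(v_i)$ and $B(v_i,v_j)$, the invariants of $\OO(q)$ are generated by $1$ and the integral polynomials
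\[
2^{\,l-k}\Pf\bigl(B(v_i,v_j)\bigr)_{i<j\in I},\qquad |I|=2k>n .
\]
These are traces of products of vectors in the spin representation. For $\SO(q)$ one takes half-spin traces when $n$ is even, and also allows products of odd length when $n$ is odd.

One case is not solved here, that of anticommuting vectors for $\OO(q)$ and $\SO(q)$ in characteristic two. We show in Section~\ref{sec:last} that the invariants of $\OO(q)$ then fail to commute with base change, but we do not find generators.

\smallskip
Several ideas come from earlier work. In characteristic zero the mixed theory follows by polarization; see \cite{Ser} and the last section of \cite{DP26}. For commuting vectors our monomial basis is the one given by the Gr\"obner bases of \cite{Stu,HT,Conca}, and the use of Dilworth's theorem follows Sturmfels and Sullivant \cite{SS}. For anticommuting vectors the invariants are related to Weyl modules by the Howe duality of Adamovich and Rybnikov \cite{AR}. In that setting the basis and the relations are of the kind found by Feigin, Fourier and Littelmann \cite{FFL}; see also \cite{BD}. Transfer from a classical group to $\GL(V)$ was combined with good filtrations by Zubkov \cite{Zub}. In Part~3 we use triangular bases indexed by dominant paths, as in the theory of webs \cite{FKK}, and Donkin's method of good complete intersections \cite{Don}.

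\part{Preliminaries}

\section{Base change and good filtrations}

Throughout, $R$ is a commutative ring and $K$ is an algebraically closed field. Invariants are always those of a group scheme: if $\Delta$ is the coaction, $a$ is invariant when $\Delta(a)=a\ot1$.

\subsection{From fields to rings}
Let $G$ be a flat affine group scheme over $\Z$, and let $M$ be a $G$-module which is free of finite rank. Since $M\ot\Z[G]$ is torsion-free, $M^G=M\cap(M\ot\Q)^G$. In particular $M^G$ is a direct summand of $M$.

\begin{lemma}\label{lem:base}
Let $L\subset M^G$ be a subgroup whose image spans $(M\ot K)^G$ for every $K$. Then $L=M^G$, and $L\ot R=(M\ot R)^G$ for every $R$.
\end{lemma}

\begin{proof}
For each prime $p$ we have $M^G/pM^G\subset(M/pM)^G$, and $L$ maps onto the larger space. So the two spaces are equal, and the finitely generated group $M^G/L$ is divisible by every prime, hence zero. The injection $M/L\to M\ot\Z[G]$ induced by $a\mapsto\Delta(a)-a\ot1$ therefore stays injective modulo every prime. Its cokernel is thus torsion-free, hence flat, and the map stays injective after tensoring with $R$.
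\end{proof}

\subsection{Good filtrations}\label{ss:good}
Let $G$ be connected and reductive over $K$. A finite-dimensional module is \emph{good} if it has a filtration by induced modules $\nabla(\lambda)$. We use the following facts.
\begin{enumerate}
\item A tensor product of good modules is good (Wang, Donkin, Mathieu; see \cite[II.4.21]{Jan}).
\item If $M$ is good, then $H^i(G,M)=0$ for $i>0$, and $\dim M^G$ is the coefficient of the trivial Weyl character in the character of $M$ \cite[II.4.13, II.4.16]{Jan}.
\item For $\GL(V)$, the symmetric and exterior powers of $V$ and $V^*$ are good. So are the homogeneous components of the coordinate rings of the spaces of symmetric and of alternating matrices, in every characteristic \cite{Boffi}.
\end{enumerate}

\subsection{The group of a bilinear form}
The next statement does not require the group to be reduced.

\begin{proposition}\label{prop:dim}
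Let $G$ be $\GL_n$, $\Sp_{2n}$ or $\OO_n$, with defining module $V$. Then $G$ is flat over $\Z$. If $M$ is a tensor product of symmetric and exterior powers of $V$ and $V^*$, then $\dim_K(M\ot K)^G$ is independent of $K$.
\end{proposition}

\begin{proof}
For $\GL_n$ this follows from \S\ref{ss:good}. In the other cases work over $K$. Let $Y$ be the space of alternating, respectively symmetric, matrices, and let $f\in K[Y]$ be the Pfaffian, respectively the determinant. Then $G$ is the scheme-theoretic stabilizer in $\GL(V)$ of a point of $Y$. So $\GL(V)/G$ is the orbit of that point \cite[III, \S3, 5.2]{DG}.

This orbit is the open set $f\ne0$, except for $\OO_n$ in characteristic two. There a nondegenerate symmetric form has an orthonormal basis exactly when it is not alternating, so we must remove the invertible matrices with zero diagonal. They form a closed subset which is empty if $n=1$ and has codimension at least $2$ otherwise. In every case, therefore, the orbit is open and its ring of functions is $K[Y][f^{-1}]$. Frobenius reciprocity and the tensor identity \cite[I.3.4, I.3.6]{Jan} give
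\[
(M\ot K)^G\simeq\bigcup_{k\ge0}\bigl(M\ot f^{-k}K[Y]\bigr)^{\GL(V)} .
\]
Each $M\ot f^{-k}K[Y]$ is a direct sum of good modules whose characters do not depend on $K$. The assertion on dimensions follows.

The groups $\GL_n$ and $\Sp_{2n}$ are smooth. The group $\OO_n$ is cut out of $\GL_n$ by $\binom{n+1}2$ equations. All its fibres have this codimension, because the orbit is open. It is thus a relative complete intersection, and so it is flat.
\end{proof}

\part{Commuting and anticommuting vectors}

\section{Contractions and their relations}

\subsection{The generators}
Declare each index $i\in\{1,\dots,m\}$ to be \emph{bosonic} or \emph{fermionic}. The coordinates of the $i$-th vector are even variables in the first case and odd variables in the second. Let $P$ be the tensor product of the polynomial ring over $\Z$ on the even coordinates and the exterior algebra on the odd ones. In each of three cases we define a set $\Pi$ of pairs, and a contraction $t_\pi\in P^G$ for each $\pi\in\Pi$. The index $r$ runs from $1$ to $n$.

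\begin{itemize}
\item[(L)] $G=\GL_n$. The $x_{ri}$ are the coordinates of a covector for $i\le m'$, and of a vector for $i>m'$. The set $\Pi$ consists of the pairs $i\le m'<j$, and $t_{ij}=\sum_rx_{ri}x_{rj}$.
\item[(S)] $G=\Sp_{2n}$, with coordinates $x_{ri},y_{ri}$. The set $\Pi$ consists of the pairs $i<j$, with $t_{ij}=\sum_r(x_{ri}y_{rj}-y_{ri}x_{rj})$, and the pairs $(i,i)$ for fermionic $i$, with $t_{ii}=\sum_rx_{ri}y_{ri}$.
\item[(O)] $G=\OO_n$, with coordinates $x_{ri}$. The set $\Pi$ consists of the pairs $i<j$ and the pairs $(i,i)$ for bosonic $i$, and $t_{ij}=\sum_rx_{ri}x_{rj}$.
\end{itemize}

A pair is bosonic or fermionic if both its indices are, and \emph{mixed} otherwise. Writing $\Gamma$ for the divided-power algebra, put
\[
D=\Z[z_\pi:\pi\text{ bosonic}]\ot\textstyle\bigwedge[z_\pi:\pi\text{ mixed}]\ot\Gamma[z_\pi:\pi\text{ fermionic}].
\]
An \emph{exponent} is a finite multiset $\delta$ of elements of $\Pi$ in which no mixed pair is repeated. We write $\delta_\pi$ for its multiplicities and $|\delta|$ for its size, and we set $\delta!=\prod_{\pi\text{ bosonic}}\delta_\pi!$. Let $z^{(\delta)}$ be the product, in a fixed order, of the $z_\pi^{[\delta_\pi]}$ for fermionic $\pi$ and the $z_\pi^{\delta_\pi}$ for the other $\pi$. These monomials form a basis of $D$.

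If $\pi$ is fermionic, $t_\pi$ is a sum of commuting monomials of square zero, so $t_\pi^{[k]}=t_\pi^k/k!$ lies in $P$. Hence there is a homomorphism
\[
\phi:D\longrightarrow P^G,\qquad z_\pi\mapsto t_\pi,\quad z_\pi^{[k]}\mapsto t_\pi^{[k]}.
\]

\subsection{The relations}
Take auxiliary variables $a_i,b_i$ which are odd for bosonic $i$ and even for fermionic $i$. All tensor products obey the sign rule. In the three cases define $\theta$ to be, respectively,
\[
\sum_r\Bigl(\sum_{i\le m'}a_ix_{ri}\Bigr)\Bigl(\sum_{j>m'}a_jx_{rj}\Bigr),\qquad
\sum_r\Bigl(\sum_ia_ix_{ri}\Bigr)\Bigl(\sum_ja_jy_{rj}\Bigr),\qquad
\sum_r\Bigl(\sum_ia_ix_{ri}\Bigr)\Bigl(\sum_jb_jx_{rj}\Bigr).
\]
Each factor in parentheses is odd, so $\theta^k=0$ for $k>n$. Collecting terms gives $\theta=\sum_{\pi\in\Pi}c_\pi t_\pi$, where, with signs determined by the parities,
\[
c_{ij}=\pm a_ia_j\quad\text{in (L), (S)};\qquad
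c_{ij}=\pm a_ib_j\pm a_jb_i\ \ (i<j),\quad c_{ii}=a_ib_i\quad\text{in (O)}.
\]
Put $\Theta=\sum_\pi c_\pi z_\pi$ and $c^\gamma=\prod_\pi c_\pi^{\gamma_\pi}$. The summands of $\Theta$ are even, and so
\begin{equation}\label{eq:Theta}
\Theta^{[k]}:=\frac{\Theta^k}{k!}=\sum_{|\gamma|=k}\pm\frac{c^\gamma}{\gamma!}\,z^{(\gamma)},
\end{equation}
where $\gamma$ runs over exponents. This expression is integral, since for bosonic $\pi$ the element $c_\pi$ is a sum of commuting monomials of square zero.

\begin{definition}
Let $\fJ\subset D$ be the ideal generated by the coefficients of the monomials in the $a_i,b_i$ in the elements $\Theta^{[k]}$, $k>n$.
\end{definition}

Since $\theta^k=0$ and $P$ is torsion-free, $\phi(\fJ)=0$.

\section{A basis of monomials}

\subsection{Two extremal pairings}
A multiset $\gamma$ of pairs $(i,j)$ with $i\le j$ is \emph{parallel} if it can be listed as $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1\le\dots\le i_k$ and $j_1\le\dots\le j_k$. It is \emph{nested} if it can be listed with $i_1\le\dots\le i_k\le j_k\le\dots\le j_1$. Put $s(\gamma)=\sum_{(i,j)\in\gamma}ij$.

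\begin{lemma}\label{lem:marker}
Let $u_i,u_i'$ be even or odd variables. Consider elements $p_{ij}$, a multiset $\gamma$ and a monomial $\mu$ of one of the following types:
\begin{enumerate}
\item[(a)] $p_{ij}=\pm u_iu_j$, the multiset $\gamma$ is nested, and $\mu=\prod_{(i,j)\in\gamma}u_iu_j$;
\item[(b)] $p_{ij}=\pm u_iu'_j+\kappa_{ij}u_ju'_i$ with $\kappa_{ij}\in\Z$ and $\kappa_{ii}=0$, the multiset $\gamma$ is parallel, and $\mu=\prod_{(i,j)\in\gamma}u_iu'_j$.
\end{enumerate}
Suppose that $\mu\neq0$. Then $\mu$ has coefficient $\pm1$ in $p^\gamma$. If it occurs in $p^{\gamma'}$ with $\gamma'\ne\gamma$, then $s(\gamma')>s(\gamma)$ in type \textup{(a)} and $s(\gamma')<s(\gamma)$ in type \textup{(b)}.
\end{lemma}

\begin{proof}
We use the inequality $ij+i'j'>ij'+i'j$ for $i<i'$ and $j<j'$.

In type (a), $\gamma'$ is another division of the same multiset of indices into pairs. A division which is not nested has two members with $i<i'$ and $j<j'$, and exchanging partners lowers $s$. The nested division is unique, so it is the unique minimum.

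In type (b), a term of $p^{\gamma'}$ is obtained by orienting each member of $\gamma'$. It is a multiple of $\mu$ only if the first entries and the second entries form the same two multisets as in $\gamma$. By the same exchange, $\gamma$ is the unique maximum of $s$ among multisets of ordered pairs with these entries. If $\gamma'=\gamma$, no member with $i<j$ can have been reversed, since $\gamma$ contains no decreasing pair. So just one term of $p^\gamma$ contributes.
\end{proof}

We call $\mu$ the \emph{marker} of $\gamma$.

\subsection{Chains and antichains}
Write $i\lhd i'$ if $i<i'$, or if $i=i'$ is bosonic. Define a relation on $\Pi$ by
\[
(i,j)\lhd(i',j')\iff
\begin{cases}i\lhd i'\text{ and }j\lhd j'&\text{in (L), (S)},\\ i\lhd i'\text{ and }j'\lhd j&\text{in (O)}.\end{cases}
\]
It is transitive and antisymmetric, and $\pi\lhd\pi$ holds exactly when $\pi$ is bosonic. An exponent is a \emph{chain} if any two of its members are related, and an \emph{antichain} if no two are. Here two copies of a pair count as two members. The \emph{width} of an exponent is the largest size of an antichain contained in it.

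In (L) and (S), chains are parallel and antichains are nested. In (O), chains are nested and antichains are parallel. Let $t_{\pi,r}$ be the $r$-th summand of $t_\pi$. For fixed $r$, the $t_{\pi,r}$ are of type (b) in (L) and (S) and of type (a) in (O). The $c_\pi$ are always of the other type. Thus a chain has a marker for the $t_{\pi,r}$, and an antichain has a marker for the $c_\pi$.

These markers are nonzero. In a chain, no fermionic index is repeated among the first entries or among the second entries. In an antichain the same is true of bosonic indices: two unrelated members with a bosonic index in the same position would be copies of one mixed pair. This settles type (b). In a nested exponent, an index $i$ can be both a first and a second entry only if $(i,i)$ is a member. The corresponding variable of the marker is then even, by the definition of $\Pi$. This settles type (a).

Define the \emph{weight} $\omega(\delta)$ to be $s(\delta)$ in (L) and (S), and $-s(\delta)$ in (O). It is additive. By Lemma~\ref{lem:marker}, the marker of an antichain occurs elsewhere only in larger weight, and the marker of a chain only in smaller weight.

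\begin{proposition}\label{prop:span}
The monomials $z^{(\delta)}$ with $\delta$ of width at most $n$ span $D/\fJ$ over $\Z$.
\end{proposition}

\begin{proof}
Let $\delta$ have width $k>n$, and let $\gamma\subset\delta$ be an antichain of size $k$. No bosonic pair is repeated in $\gamma$, so $\gamma!=1$. The coefficient of the marker of $\gamma$ in \eqref{eq:Theta} is therefore an element of $\fJ$ of the form
\[
\pm z^{(\gamma)}+\sum_{|\gamma'|=k,\ \omega(\gamma')>\omega(\gamma)}n_{\gamma'}z^{(\gamma')},\qquad n_{\gamma'}\in\Z .
\]
If $\gamma$ contains a fermionic pair, then by maximality it contains all the copies of that pair in $\delta$. Hence $z^{(\gamma)}z^{(\delta-\gamma)}=\pm z^{(\delta)}$, with no binomial coefficient. Multiplying the relation by $z^{(\delta-\gamma)}$, we express $z^{(\delta)}$ modulo $\fJ$ through monomials of the same size and larger weight. There are finitely many exponents of each size, so this process ends.
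\end{proof}

\begin{proposition}\label{prop:split}
The elements $\phi(z^{(\delta)})$ with $\delta$ of width at most $n$ form a basis of a direct summand of the abelian group $P$.
\end{proposition}

\begin{proof}
Let $\phi_r:D\to P$ be defined like $\phi$, with $t_{\pi,r}$ in place of $t_\pi$. The binomial formulas for ordinary and divided powers give, for every exponent $\delta'$,
\begin{equation}\label{eq:expand}
\phi(z^{(\delta')})=\sum_{\delta'_1+\dots+\delta'_n=\delta'}\pm\frac{\delta'!}{\delta'_1!\cdots\delta'_n!}\ \prod_{r=1}^n\phi_r(z^{(\delta'_r)}).
\end{equation}
The $n$ factors involve disjoint sets of variables.

Let $\delta$ have width at most $n$. Merge all the copies of each bosonic pair into one element. The members of $\delta$ then form a poset of width at most $n$. By Dilworth's theorem, $\delta=\delta_1+\dots+\delta_n$, where the $\delta_r$ are chains, possibly empty, and each bosonic pair occurs in at most one of them. Let $\mu_r$ be the marker of $\delta_r$ for the $t_{\pi,r}$, and put $\mu_\delta=\mu_1\cdots\mu_n$.

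A chain repeats no fermionic pair, so $\mu_r$ has coefficient $\pm1$ in $\phi_r(z^{(\delta_r)})$. It occurs in any other $\phi_r(z^{(\delta'_r)})$ only if $\omega(\delta'_r)<\omega(\delta_r)$. Moreover $\delta!=\delta_1!\cdots\delta_n!$. By \eqref{eq:expand}, $\mu_\delta$ has coefficient $\pm1$ in $\phi(z^{(\delta)})$, and it occurs in any other $\phi(z^{(\delta')})$ only if $\omega(\delta')<\omega(\delta)$. In each degree, the coefficients of the $\mu_\delta$ in our elements thus form a triangular matrix with diagonal entries $\pm1$.
\end{proof}

\section{The fundamental theorems}

\begin{theorem}\label{thm:A}
Let $G$ be $\GL_n$, $\Sp_{2n}$ or $\OO_n$, acting on any finite family of bosonic and fermionic vectors, and covectors in the first case. For every commutative ring $R$, the map $\phi$ induces an isomorphism of algebras
\[
(D/\fJ)\ot R\ \xrightarrow{\ \sim\ }\ (P\ot R)^G .
\]
The elements $\phi(z^{(\delta)})$ with $\delta$ of width at most $n$ form an $R$-basis of the invariants.
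\end{theorem}

\begin{proof}
By Propositions~\ref{prop:span} and~\ref{prop:split}, $\phi$ identifies $D/\fJ$ with a direct summand $L$ of $P$ having the stated basis. Fix the degree in each vector. The corresponding component of $P$ is a tensor product of symmetric and exterior powers. Over $\Q$ it is a $G$-direct summand of a tensor product of copies of $V$ and $V^*$, whose invariants are spanned by complete contractions \cite{Weyl}. Hence $L\ot\Q=(P\ot\Q)^G$.

For any $K$, the space $L\ot K$ embeds in $(P\ot K)^G$. By Proposition~\ref{prop:dim} the two have the same dimension in each multidegree, so they are equal. Now apply Lemma~\ref{lem:base}.
\end{proof}

\begin{example}
Take $G=\GL_1$, with covectors $1,2$ and vectors $3,4$. Let $1,3$ be fermionic and $2,4$ bosonic. The ideal $\fJ$ is generated by
\[
z_{13}^{[k]}\ (k\ge2),\qquad z_{13}z_{14},\qquad z_{13}z_{23},\qquad z_{14}z_{23}-z_{13}z_{24}.
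\]
The basis consists of the products of a power of $t_{24}$ with one of $1,t_{13},t_{14},t_{23}$.
\end{example}

\begin{remark}
Over a field $K$ of characteristic two, the sums $\sum_rx_{ri}$ are fixed by the group of points $\OO_n(K)$. They are not invariants of the scheme $\OO_n$, which contains the scalars $\mu_2$. The invariants of the group of points were found by Richman \cite{Ri} for commuting vectors.
\end{remark}

\begin{corollary}
Over a field of characteristic $p>0$, the $t_\pi$ for $\pi\in\Pi$, together with the $t_\pi^{[p^e]}$ for $\pi$ fermionic and $p\le p^e\le n$, form a minimal set of generators of the invariants.
\end{corollary}

\begin{proof}
A fermionic pair occurs at most $n$ times in an exponent of width at most $n$, so these elements generate. The corresponding elements of $D$ belong to a minimal generating set of $D$ over the field. They have degree at most $n$ in the $z_\pi$, and $\fJ$ vanishes in these degrees.
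\end{proof}

\subsection{The groups $\SL_n$ and $\SO_n$}
Let $\SO_n$ be the kernel of $\det:\OO_n\to\mu_2$. Put $\xi_r=\sum_ja_jx_{rj}$, where $j$ runs over the vectors. The coefficients of the monomials in the $a_j$ in $\xi_1\cdots\xi_n$ will be called \emph{brackets}. Brackets of covectors are defined in the same way. They are semi-invariants, and they include both the ordinary determinants and the skew determinants of \cite{DP26}. The proof below uses a device of that paper.

\begin{corollary}
Over every commutative ring, the invariants of $\SL_n$ and of $\SO_n$ are generated by the brackets together with the invariants of $\GL_n$ and of $\OO_n$ respectively.
\end{corollary}

\begin{proof}
The quotient groups $\mathbb G_m$ and $\mu_2$ are diagonalizable, so it is enough to treat a semi-invariant $f$. By symmetry we may assume that it has the character of a product of $k$ brackets of vectors, with $k\le1$ in case (O). Adjoin $k$ fermionic covectors, or vectors in case (O), with coordinates $y_{rs}$, $1\le s\le k$. Let $\Omega$ be the product of all the $y_{rs}$.

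Then $\Omega f$ is $G$-invariant and has degree $n$ in each new argument. Expand it by Theorem~\ref{thm:A}. In each monomial, the factors involving the $s$-th new argument multiply, up to sign, to a coefficient of
\[
\Bigl(\sum_ry_{rs}\xi_r\Bigr)^{[n]}=\pm\,y_{1s}\cdots y_{ns}\,\xi_1\cdots\xi_n .
\]
Comparing the coefficients of $\Omega$ gives the result.
\end{proof}

\part{The orthogonal group of a quadratic form}

\section{Traces in the Clifford algebra}

\subsection{Notation}
Let $l\ge1$. For $n=2l$, let $V$ have the $\Z$-basis $e_1,\dots,e_l,e_{\bar l},\dots,e_{\bar1}$ and the form $q=\sum_rx_rx_{\bar r}$. For $n=2l+1$, add a basis vector $e_0$ and the term $x_0^2$. Let $B(u,v)=q(u+v)-q(u)-q(v)$. The group $\SO(q)$ is smooth over $\Z$ with connected reductive fibres. For odd $n$ we have $\OO(q)=\SO(q)\times\mu_2$. For even $n$ we have $\OO(q)=\SO(q)\rtimes\{1,\sigma\}$, where $\sigma$ exchanges $e_l$ and $e_{\bar l}$. See \cite[Appendix C]{Con}.

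Let $v_1,\dots,v_m$ be generic vectors with commuting coordinates. Put $Q_i=q(v_i)$ and $B_{ij}=B(v_i,v_j)$, and let $\cB\subset\Z[V^m]$ be the subring they generate. For $I\subset\{1,\dots,m\}$ of even size, $\Pf_I$ is the Pfaffian of the alternating matrix with entries $B_{ij}$, $i<j\in I$, above the diagonal.

Let $C$ be the Clifford algebra of $V$, in which $v^2=q(v)$. It acts on $S=\bigwedge[e_1,\dots,e_l]=S^+\oplus S^-$, the sum of the even and odd parts. Here $e_r$ acts by exterior multiplication and $e_{\bar r}$ by contraction, while $e_0$ acts on $S^\pm$ as $\pm1$. For even $X$, let $\tau^\pm(X)$ be its trace on $S^\pm$. Let $v_I\in\Z[V^m]\ot C$ be the product of the $v_i$, $i\in I$, in increasing order, and define $\tau_I\in\Z[V^m]$ by
\[
\tau_I=\tau^+(v_I)\quad(n\text{ and }|I|\text{ even}),\qquad\qquad\tau_I=\operatorname{tr}_S(v_I)\quad(n\text{ odd}).
\]

\subsection{Integral operators}
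From here to the end of Section~\ref{sec:multi}, $n=2l$. Antisymmetrization identifies $C\ot\Q$ with $\bigoplus_j\Lambda^j$, where $\Lambda^j=\bigwedge^j(V\ot\Q)$. For $X\in\Lambda^j$ we have
\begin{equation}\label{eq:cliff}
vX=v\wedge X+\tfrac12\iota_vX,\qquad \iota_vX=vX-(-1)^jXv\in\Lambda^{j-1},
\end{equation}
and $\iota_v$ is contraction with $B(v,\cdot)$. Iteration gives Wick's formula, in which the signs are those of the shuffles:
\begin{equation}\label{eq:wick}
v_I=\sum_{J\subset I,\ |J|\text{ even}}\pm\,2^{-|J|/2}\Pf_J\ \bigwedge_{i\in I\setminus J}v_i .
\end{equation}

Let $\cC\subset\Z[V^m]\ot C$ be the $\cB$-algebra generated by the $v_i$. By the Clifford relations, it is spanned over $\cB$ by the $v_I$. We extend operators on $C\ot\Q$ linearly over the polynomials. The projections onto the $\Lambda^j$ do not preserve $\cC$, but certain combinations of them do.

\begin{lemma}\label{lem:E}
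Let $0\le k<l$ and $\varepsilon=\pm1$. There is an operator $E_k^\varepsilon$ which is a scalar on each $\Lambda^j$ and preserves $\cC$, and whose scalar for $j\equiv k\pmod 2$ is
\[
2^{l-k-1}\ \text{ if }j=k,\qquad 0\ \text{ if }k<j<2l-k,\qquad \varepsilon\,2^{l-k-1}\ \text{ if }j=2l-k .
\]
\end{lemma}

\begin{proof}
Let $y$ be an indeterminate and $z=1+2y$, a unit of $\Z[[y]]$. Let $T$ act on $\Lambda^j$ as $z^{\lfloor j/2\rfloor}$. By \eqref{eq:cliff},
\[
T(vX)=\begin{cases}z\,v\,TX-y\,\iota_vTX&\text{for odd }X,\\ v\,TX-yz^{-1}\iota_vTX&\text{for even }X.\end{cases}
\]
Since $\iota_{v_i}$ preserves $\cC$, induction on the length of a product gives $T\cC\subset\cC[[y]]$. Let $c\in\Z$ and $r\ge0$, and take the coefficient of $y^r$ in $z^{-c}T$. We find that the operator with scalars $2^r\binom{\lfloor j/2\rfloor-c}{r}$ preserves $\cC$.

Now put $r=l-k-1$ and $u=\lfloor j/2\rfloor-\lfloor k/2\rfloor$. Let $E_k^\varepsilon$ have the scalars
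\[
(-2)^r\binom{u-1}{r}+\frac{\varepsilon-(-1)^r}{2}\;2^{r+1}\binom{u}{r+1}.
\]
It is an integral combination of the operators just found. Its scalar is $2^r$ for $u=0$, zero for $1\le u\le r$, and $\varepsilon2^r$ for $u=r+1$.
\end{proof}

\subsection{The ring of traces}
Put $h_r=e_{\bar r}e_r-e_re_{\bar r}$. This element has square $1$, commutes with $e_s$ and $e_{\bar s}$ for $s\ne r$, and satisfies
\begin{equation}\label{eq:h}
e_rh_r=e_r,\qquad e_{\bar r}e_r=\tfrac12(1+h_r),\qquad e_re_{\bar r}=\tfrac12(1-h_r).
\end{equation}
Put $H_k=h_{k+1}\cdots h_l$. The element $H_0$ spans $\Lambda^{2l}$ and acts on $S^\pm$ as $\pm1$.

The products $h_J=\prod_{r\in J}h_r\in\Lambda^{2|J|}$ span the zero weight space of $C\ot\Q$ for the diagonal torus, and $\operatorname{tr}_Sh_J=0$ for $J\ne\emptyset$. So if $X$ is even, with components $\alpha\in\Lambda^0$ and $\beta H_0\in\Lambda^{2l}$, then
\begin{equation}\label{eq:trace}
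\tau^\pm(X)=2^{l-1}(\alpha\pm\beta).
\end{equation}
For even $X\in\cC$ the polynomials $\tau^\pm(X)$ are therefore $\SO(q)$-invariant, and $\sigma$ exchanges them. For $|I|=2k$, formula \eqref{eq:wick} gives
\begin{equation}\label{eq:pf}
\tau_I+\sigma\tau_I=2^{l-k}\Pf_I,\qquad\text{and}\qquad\tau_I=2^{l-k-1}\Pf_I\in\cB\ \text{ if }k<l .
\end{equation}

\begin{lemma}\label{lem:ring}
The module $\cT=\cB+\sum_I\cB\,\tau_I$ is a ring, and it contains $\tau^\pm(X)$ for all even $X\in\cC$.
\end{lemma}

\begin{proof}
It contains $\tau^+(X)$ because the $v_I$ span $\cC$. It contains $\tau^-(X)$ because $\tau^-(1)\in\Z$ and $\tau^-(v_iY)=\tau^+(Yv_i)$ for odd $Y$. By \eqref{eq:trace}, $E_0^+(X)$ acts on $S^+$ as the scalar $\tau^+(X)$. Hence $\tau^+(X)\tau^+(X')=\tau^+(E_0^+(X)X')$, which lies in $\cT$ by Lemma~\ref{lem:E}.
\end{proof}

In particular, permuting or identifying the vectors takes elements of $\cT$ to elements of $\cT$. We write $\cB_K$ and $\cT_K$ for the spans of the images of $\cB$ and $\cT$ in $K[V^m]$.

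\section{Multilinear invariants}\label{sec:multi}

In this section $l\ge2$, we work over $K$, and $G=\SO(q)$.

\subsection{Words and paths}
Let $\chi_r$ be the weight of $e_r$, so that $e_{\bar r}$ has weight $-\chi_r$. A weight $\lambda=\sum\lambda_r\chi_r$ is dominant if $\lambda_1\ge\dots\ge\lambda_{l-1}\ge|\lambda_l|$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots. This orders the \emph{letters}:
\[
\bar1<\dots<\overline{l-1}<\bar l,\,l<l-1<\dots<1,
\]
with $l$ and $\bar l$ incomparable.

For a word $w=w_1\cdots w_d$, let $\lambda^t(w)$ be the total weight of its first $t$ letters. These weights form the \emph{path} of $w$. Write $w'\le w$ if $\lambda^t(w')\le\lambda^t(w)$ for all $t$. Call $w$ \emph{dominant} if every $\lambda^t(w)$ is dominant and $\lambda^d(w)=0$.

Given $d=d_1+\dots+d_m$, cut the positions into consecutive blocks of lengths $d_i$. Call $w$ \emph{standard} if its letters increase weakly within each block. Put $\bar A=K[V^m]/(Q_1,\dots,Q_m)$.

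\begin{lemma}\label{lem:count}
The component of multidegree $(d_1,\dots,d_m)$ of $\bar A$ is good. The dimension of its space of $G$-invariants is the number of standard dominant words.
\end{lemma}

\begin{proof}
The degree $k$ part of $K[V]/(q)$ is the space of sections of $\mathcal O(k)$ on the projective quadric. The quadric is the quotient of $G$ by a parabolic subgroup, so this space is $\nabla(k\chi_1)$. By \S\ref{ss:good}, our component is good and the dimension may be computed in characteristic zero. There we apply Littelmann's rule \cite{Lit}, which for the minuscule weight $\chi_1$ reads as follows. The multiplicity of $\nabla(\mu)$ in $\nabla(\lambda)\ot\nabla(k\chi_1)$ is the number of weakly increasing words of length $k$ which lead from $\lambda$ to $\mu$ through dominant weights.
\end{proof}

Let $F_d$ be the space of $G$-invariant $d$-linear forms in $v_1,\dots,v_d$. By the case $d_i=1$ of the lemma, its dimension is the number of dominant words. For $f\in F_d$ put $f(w)=f(e_{w_1},\dots,e_{w_d})$. The \emph{support} of $f$ is the set of words with $f(w)\ne0$, all of which have total weight zero. We say that $f$ is \emph{led by} $w$ if $f(w)=1$ and every word in its support is $\le w$.

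Paths add under shuffles. So if the positions of $w$ are partitioned into subsets, a product of forms led by the corresponding subwords is led by $w$.

\begin{lemma}\label{lem:fw}
The space $F_d$ has a unique basis $(f_w)$, indexed by the dominant words, such that $f_w(w')=\delta_{w,w'}$ for dominant $w'$. The form $f_w$ is led by $w$.
\end{lemma}

\begin{proof}
We first show that a maximal word $w$ in the support of any $f\in F_d$ is dominant. Fix a simple root $\alpha$. Under the corresponding $\SL_2$, the module $V$ is a sum of trivial lines and standard planes, each spanned by basis vectors. Restrict the $t$-th argument of $f$ to the summand containing $e_{w_t}$, for every $t$. We obtain a multilinear $\SL_2$-invariant of vectors in a plane.

The products of $2\times2$ determinants indexed by noncrossing matchings are led by the corresponding ballot sequences. So they are independent, and by \S\ref{ss:good} they form a basis of such invariants. A maximal word in the support of a combination of them is therefore a ballot sequence. This says that $\langle\lambda^t(w),\alpha^\vee\rangle\ge0$ for all $t$, as required.

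Evaluation at the dominant words is thus injective on $F_d$, and so bijective by the dimension count. This gives the $f_w$. The only possible maximal word in the support of $f_w$ is $w$.
\end{proof}

\subsection{Column words}
Put $\varpi_k=\chi_1+\dots+\chi_k$ for $0\le k<l$, and $\varpi_l^\pm=\varpi_{l-1}\pm\chi_l$. We call these weights \emph{columns}. A dominant word is a \emph{column word} if its path consists of columns.

A dominant weight $\lambda$ with integer coordinates is a sum of columns, one for each $c\ge1$. The $c$-th has coordinate $\operatorname{sgn}\lambda_r$ where $|\lambda_r|\ge c$, and $0$ elsewhere. Each letter of a dominant word changes exactly one of these columns. Thus every dominant word is a shuffle of column words.

\begin{lemma}\label{lem:bw}
If a dominant word $w$ contains neither $l$ nor $\bar l$, some $b_w\in\cB_K\cap F_d$ is led by $w$.
\end{lemma}

\begin{proof}
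We may assume that $w$ is a column word. Starting from $1\in\bigwedge V$, apply at step $t$ the operator $v_t\wedge$ if $w_t$ is unbarred, and contraction with $B(v_t,\cdot)$ if it is barred. The result is a polynomial in the $B_{ij}$ with value $1$ at $w$. If $\lambda^t(w)=\varpi_k$, then after $t$ steps we are in $\bigwedge^kV$. Since $k<l$, all the weights of this module are $\le\varpi_k$.
\end{proof}

Call $|\lambda|=\sum_r|\lambda_r|$ the \emph{height} of $\lambda$, and $a(w)=\sum_t|\lambda^t(w)|$ the \emph{area} of $w$. If $\mu\le\lambda$ are dominant, then $\mu$ lies in the convex hull of the Weyl orbit of $\lambda$, so $|\mu|\le|\lambda|$. If moreover $\lambda$ is a column and $\mu\neq\lambda$, then $\mu$ is a column of smaller height, because $\varpi_l^+$ and $\varpi_l^-$ are incomparable.

\subsection{Generation by traces}

\begin{proposition}\label{prop:multi}
Every multilinear $G$-invariant lies in $\cT_K$.
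\end{proposition}

\begin{proof}
We prove that $f_w\in\cT_K$ by induction on $d$, then on $a(w)$, then on the order $\le$. The case $d=0$ is trivial. By Lemma~\ref{lem:fw} it suffices to find $g\in\cT_K\cap F_d$ with $g(w)=1$, such that every other dominant word $w'$ in its support has $a(w')<a(w)$ or $w'<w$.

\smallskip
\emph{Case 1: $w$ is not a column word.} It is then a shuffle of shorter dominant words. The product of their basis elements is led by $w$, and lies in $\cT_K$ by Lemma~\ref{lem:ring}.

\smallskip
\emph{Case 2: $w$ is a column word whose height has a local maximum $j<l$.} Then $w$ has letters $j,\bar j$ in some positions $t,t+1$, and $\lambda^{t-1}(w)=\lambda^{t+1}(w)=\varpi_{j-1}$. Let $w^\circ$ be obtained by deleting these two letters, and $w[x,y]$ by replacing them with $x,y$. We regard $f_{w^\circ}$ as a form in the other $d-2$ vectors. If $j=1$, then $B_{t,t+1}f_{w^\circ}$ is led by $w$ and we are done.

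Let $j\ge2$. The word $w^-=w[\overline{j-1},j-1]$ is dominant and has smaller area, so $f=f_{w^-}$ lies in $\cT_K$. Let $f'$ be $f$ with the arguments $t$ and $t+1$ exchanged, and put
\[
g=B_{t,t+1}f_{w^\circ}-f' .
\]
We claim that the bilinear form
\[
\psi(u,u')=f(e_{w_1},\dots,e_{w_{t-1}},u,u',e_{w_{t+2}},\dots,e_{w_d})
\]
is invariant under the root subgroup $U_\alpha$ for every root $\alpha$ orthogonal to $\varpi_{j-1}$. To see this, divide $V^{\ot(t-1)}$ by the submodule of tensors $x$ with $f(x\ot\,\cdot\,)=0$. Since $f$ is led by $w^-$, all weights of the quotient are $\le\varpi_{j-1}$. They are permuted by the Weyl group, so none is longer than $\varpi_{j-1}$ in the Euclidean norm. In particular $\varpi_{j-1}+k\alpha$ is not a weight for $k>0$. Hence $U_\alpha$ fixes the class of $e_{w_1}\ot\dots\ot e_{w_{t-1}}$. The same argument applies to the last $d-t-1$ factors, with the weight $-\varpi_{j-1}$, and the claim follows.

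These root subgroups generate $\SL_{j-1}\times\SO(2l-2j+2)$. As $j<l$, the second factor contains the element exchanging $e_j$ with $e_{\bar j}$ and $e_l$ with $e_{\bar l}$. Therefore
\[
\psi(e_{\bar1},e_1)=\psi(e_{\overline{j-1}},e_{j-1})=f(w^-)=1,\qquad
\psi(e_{\bar j},e_j)=\psi(e_j,e_{\bar j})=f(w)=0 .
\]
It follows that $g(w)=1$ and $g(w[1,\bar1])=0$.

Let $w'$ be a dominant word in the support of $g$. Then $\lambda^s(w')\le\lambda^s(w)$ for all $s\ne t$, and hence also $|\lambda^t(w')|\le j$. So $a(w')<a(w)$ unless the two paths agree at all $s\ne t$. In that event $w'$ is one of $w$, $w^-$ and $w[1,\bar1]$. The second has smaller area, and the third is not in the support.

\smallskip
\emph{Case 3: $w$ is a column word and every local maximum of the height is $l$.} Let the local minima occur at the times $0=t_0<t_1<\dots<t_r=d$, with heights $k_i<l$. Between $t_{i-1}$ and $t_i$ the path rises to $\varpi_l^{\eta_i}$, for some sign $\eta_i$, and then falls. Put $M_i=v_{t_i}v_{t_i-1}\cdots v_{t_{i-1}+1}$ and define
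\[
X_0=1,\qquad X_i=E_{k_i}^{\eta_i\eta_{i+1}}(M_iX_{i-1})\quad(0<i<r),\qquad g=\tau^{\eta_r}(M_rX_{r-1}).
\]
By Lemmas~\ref{lem:E} and~\ref{lem:ring}, $g$ is a multilinear element of $\cT$. Its values are integers, and we compute them over $\Q$.

Evaluate at a dominant word $w'$ with $g(w')\ne0$. After $t$ letters we have a nonzero element of $C\ot\Q$ of weight $\lambda^t(w')$. The weights of $\Lambda^j$ have coordinates $0,\pm1$ and height at most $\min(j,2l-j)$. So $w'$ is a column word. Since $t_i\equiv k_i\pmod2$, Lemma~\ref{lem:E} gives $|\lambda^{t_i}(w')|\le k_i$. The height changes by one at each step, so $|\lambda^t(w')|\le|\lambda^t(w)|$ for all $t$. Thus either $a(w')<a(w)$, or $w'$ differs from $w$ only in its signs $\eta'_1,\dots,\eta'_r$.

Consider the second case, and put $Y_k=e_k\cdots e_1$. By \eqref{eq:h}, the value of $M_i$ at $w'$ satisfies
\begin{equation}\label{eq:mountain}
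M_i\,Y_{k_{i-1}}(\alpha+\beta H_{k_{i-1}})=(\alpha+\eta'_i\beta)\;Y_{k_i}\;\frac{1+\eta'_ih_l}{2}\prod_{k_i<s<l}\frac{1+h_s}{2}\qquad(\alpha,\beta\in\Q).
\end{equation}
For $J\subset\{k+1,\dots,l\}$ we have $Y_kh_J\in\Lambda^{k+2|J|}$. Hence $E_{k_i}^\varepsilon$ sends the right side of \eqref{eq:mountain} to
\[
(\alpha+\eta'_i\beta)\;Y_{k_i}\,\frac{1+\varepsilon\eta'_iH_{k_i}}{2},
\]
to which \eqref{eq:mountain} applies again. For $i=r$, the right side of \eqref{eq:mountain} is $\alpha+\eta'_r\beta$ times the projection onto a line of $S^{\eta'_r}$. Starting from $\alpha=1$ and $\beta=0$, we obtain
\[
g(w')=\frac{1+\eta_r\eta'_r}{2}\ \prod_{i=1}^{r-1}\frac{1+\eta_i\eta'_i\,\eta_{i+1}\eta'_{i+1}}{2}.
\]
This is $1$ if $w'=w$ and $0$ otherwise, which completes the induction.
\end{proof}

\section{The First Fundamental Theorem for a quadratic form}

\begin{theorem}\label{thm:B}
Let $q$ be the split quadratic form of rank $n=2l$ or $2l+1$, with $l\ge1$, and let $R$ be any commutative ring. As modules over the $R$-algebra generated by the $Q_i$ and $B_{ij}$:
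\begin{enumerate}
\item $R[V^m]^{\SO(q)}$ is generated by $1$ and the traces $\tau_I$ with $|I|\ge n$, where $|I|$ is even if $n$ is even;
\item $R[V^m]^{\OO(q)}$ is generated by $1$ and the integral polynomials $2^{l-k}\Pf_I$ with $|I|=2k>n$.
\end{enumerate}
Both rings of invariants are obtained by base change from $\Z$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:base} it is enough to show that the listed elements are integral invariants and that they generate when $R=K$.

\smallskip
\emph{Even dimension, $l\ge2$.} Put $G=\SO(q)$. For a dominant word $w$, let $g_w=b_w$ if $w$ contains neither $l$ nor $\bar l$, and $g_w=f_w$ otherwise. Then $g_w$ is led by $w$ and lies in $\cT_K$. The element $\sigma$ acts on words by exchanging $l$ and $\bar l$. It fixes each $b_w$, and $\sigma f_w=f_{\sigma w}$ by uniqueness. Hence $\sigma g_w=g_{\sigma w}$.

Fix a multidegree $(d_1,\dots,d_m)$. For $f\in F_d$, let $\rho(f)\in K[V^m]$ be obtained by setting all the arguments of the $i$-th block equal to $v_i$. Thus $\rho(f)=\sum_wf(w)x^w$, where $x^w$ is the monomial recording the letters in each block. The $x^w$ with $w$ standard are the monomials divisible by no $x_{l,i}x_{\bar l,i}$. They form a basis of this component of $\bar A$.

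A word which is not standard has, within some block, two adjacent letters which either decrease or are $l$ and $\bar l$ in some order. In the first case exchange them. In the second use the relation $x_{l,i}x_{\bar l,i}=-\sum_{r<l}x_{\bar r,i}x_{r,i}$ of $\bar A$, which replaces them by $\bar r,r$. Both operations give smaller words. So for $w$ standard and dominant, the image of $\rho(g_w)$ in $\bar A$ is $x^w$ plus a combination of smaller standard monomials. These images are independent. By Lemma~\ref{lem:count}, as the multidegree varies they form a basis of $\bar A^G$.

The $Q_i$ form a regular sequence of invariants. The graded ring of $K[V^m]$ for the ideal they generate is therefore the polynomial ring $\bar A[Q_1,\dots,Q_m]$. The initial forms of the elements
\[
Q_1^{c_1}\cdots Q_m^{c_m}\,\rho(g_w),\qquad w\text{ standard and dominant},
\]
form a basis of its invariants. Hence these elements form a basis of $K[V^m]^G$. They lie in $\cT_K$, and (1) follows by \eqref{eq:pf}.

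This basis is permuted by $\sigma$, and its fixed elements lie in $\cB_K$. So the invariants of $\OO(q)$ are spanned by $\cB_K$ and the sums $f+\sigma f$ with $f\in\cT_K$. Now \eqref{eq:pf} gives (2).

\smallskip
\emph{Dimension two.} Here $\SO(q)$ is a torus. Its invariants have as a basis the monomials
\[
\prod_{s=1}^kx_{\bar1,i_s}x_{1,j_s}=\tau^+(v_{i_1}v_{j_1}\cdots v_{i_k}v_{j_k}).
\]
They are permuted by $\sigma$, and the fixed ones are monomials in the $Q_i$. We conclude as before.

\smallskip
\emph{Odd dimension.} Let $V'$ be the split space of rank $2l+2$, and let $G'$ be its special orthogonal group. Put $e=e_{l+1}-e_{\overline{l+1}}$, so that $q(e)=-1$. Identify $V$ with $e^\perp$ by $e_0=e_{l+1}+e_{\overline{l+1}}$.

For $v,v'\in V$ we have $(ve)(v'e)=vv'$. So $v\mapsto ve$ makes the even half-spin module of $V'$ into a module of rank $2^l$ for the Clifford algebra of $V$. Over $\Q$ such a module is $S$ or its twist by $v\mapsto-v$. With $\tau^+$ now referring to $V'$, it follows that
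\begin{equation}\label{eq:odd}
\tau_I=\tau^+(v_I)\quad(|I|\text{ even}),\qquad\tau_I=\pm\tau^+(v_Ie)\quad(|I|\text{ odd}).
\end{equation}
In particular $\tau_I$ is $\SO(q)$-invariant over $\Q$, hence over $\Z$. Apply \eqref{eq:wick} and \eqref{eq:trace} to $V'$. If $|I|=2k$, then $v_I$ has no component of top degree, so $\tau_I=2^{l-k}\Pf_I$. This lies in $\cB$ when $|I|<n$. If $|I|<n$ is odd, then $v_Ie$ has no scalar or top component, so $\tau_I=0$.

Now work over $K$. Let $A$ be the polynomial ring on the vectors $v_1,\dots,v_m,u\in V'$. Its homogeneous components are good, by Lemma~\ref{lem:count} and the filtration used above. Divide $A$ successively by the invariants
\[
q(u)+1,\quad B(u,v_1),\quad\dots,\quad B(u,v_m).
\]
Each quotient is the coordinate ring of a vector bundle over the smooth irreducible quadric $\Sigma=\{q(u)=-1\}$, so the sequence is regular. The long exact cohomology sequences show, step by step, that every quotient has no higher $G'$-cohomology and that $A^{G'}$ maps onto its invariants.

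By Witt's theorem $G'$ is transitive on $\Sigma$. The orbit map at $e$ is separable. Indeed, the Lie algebra contains the maps $v\mapsto B(y,v)x-B(x,v)y$, and their values at $e$ fill $e^\perp$. So the stabilizer $G'_e$ is smooth, and the last vector bundle is $G'\times^{G'_e}V^m$, with ring of invariants $K[V^m]^{G'_e}$. The group $G'_e$ acts on $V$ by isometries of determinant one. Hence this ring contains $K[V^m]^{\SO(q)}$.

Every $\SO(q)$-invariant is therefore obtained from an element of $A^{G'}$ by taking $u=e$ and $v_i\in V$. The even case and \eqref{eq:odd} now give (1). Finally $\OO(q)=\SO(q)\times\mu_2$, so its invariants are the $\SO(q)$-invariants of even degree. This gives (2).
\end{proof}

\begin{corollary}
Let $K$ have characteristic two and let $n\ge3$. The invariants constructed by Domokos and Frenkel in \cite{DF2}, together with the $Q_i$ and the $B_{ij}$ for $i<j$, form a minimal set of generators of $K[V^m]^{\SO(q)}$.
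\end{corollary}

\begin{proof}
For $|I|\ge n$ and $k=\lfloor|I|/2\rfloor$, they consider
\[
\tilde g=2^{l-k}\Pf_I,\qquad\tilde h=2^{l-k}\sum_{J\subset I,\ |J|=n}\pm\det(v_j)_{j\in J}\,\Pf_{I\setminus J},
\]
with shuffle signs. Their invariant is $(\tilde g-\tilde h)/2$ for even $n$, and whichever of $\tilde g,\tilde h$ is defined for odd $n$. By \eqref{eq:wick}, \eqref{eq:trace} and \eqref{eq:odd}, these are the $\tau_I$, up to signs and the action of $\sigma$. So they generate together with the $Q_i$ and $B_{ij}$. It is proved in \cite{DF2} that they are indecomposable in characteristic two. The $Q_i$ and $B_{ij}$ have the least positive degree, and all the generators have different multidegrees. Hence none can be omitted.
\end{proof}

\section{A remaining problem}\label{sec:last}

One would like a common extension of Theorems~\ref{thm:A} and~\ref{thm:B}, for $\OO(q)$ acting on vectors of both kinds. A component of degree at most one in each fermionic vector is isomorphic, as a module, to the corresponding component for commuting vectors. Theorem~\ref{thm:B} describes its invariants over every ring.

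In higher degrees no description can commute with base change. Take a single fermionic vector and $n\ge2$. The component of degree two is the module of alternating forms on $V$. It has no nonzero $\OO(q)$-invariant in characteristic zero. In characteristic two the form $B$ is alternating, so $\sum_rx_rx_{\bar r}$ is an invariant which does not lift to $\Z$. We do not know generators of the full algebra of invariants in this case.

\end{document}
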